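\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Contr}{Contr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Pexp}{Pexp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Landau-Ginzburg foams with arbitrary potentials]{Topological Landau-Ginzburg models with arbitrary potentials on a world-sheet foam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the correlators of topological Landau-Ginzburg models on a foam for arbitrary polynomial potentials, whose critical points may be degenerate and non-isolated. We replace the path integral by a finite-dimensional one and evaluate it by a residue formula, which becomes that of Khovanov and Rozansky when the critical points are isolated. We then prove the gluing formula for a cut along any graph.
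\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological field theory should allow one to cut the world-sheet anywhere. On an ordinary surface the cuts are circles and segments. On a foam, where several sheets meet along a seam, a cut may be any graph, and every graph brings its own space of states and its own gluing relation. A formula for the correlators has to respect all these relations at once.

Khovanov and Rozansky \cite{KR} placed topological Landau-Ginzburg (LG) models on a foam by assigning potentials to its facets and matrix factorizations to its seams. They obtained a residue formula for the correlators, extending those of Vafa \cite{V} and Kapustin-Li \cite{KL}. Their derivation assumes non-degenerate critical points, and they leave open whether the factorizations can follow a perturbation which achieves this. Their gluing formulas rest on general properties of path integrals. The theory was used in \cite{MSV} to construct link homology. For the Grassmannian foams needed there, one now also has the combinatorial evaluation of \cite{RW} and the 2-categories built from it in \cite{GMW}.

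For ordinary surfaces and isolated critical points the theory is rigorous. The Kapustin-Li pairing is non-degenerate \cite{Mu,DM}, the Cardy condition holds \cite{PV}, and the theory extends to points \cite{CMM}. The work closest to ours is the calculus of defect lines of Carqueville and Murfet \cite{CM}. These results rely on a finite-dimensional Jacobi algebra. Beyond that case we know of the closed state space and disk formula of \cite{Se}, the differential model of \cite{BDLT}, and Riemann-Roch theorems, which describe the annulus \cite{Ki,CKS,LC}.

In this paper we treat all foams and make no assumption about the critical points. The \emph{support} of a foam consists of the constant fields which are critical for every potential and at which no seam factorization is contractible. We prove the following.
\begin{enumerate}
\item A foam with finite support has well-defined correlators, given by the formula (\ref{main}). For an arbitrary foam the same holds for operators supported on a closed set which meets the support of the foam in finitely many points.
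\item If the critical points are isolated, the support is always finite, and (\ref{main}) reduces to the formula of \cite{KR}. No perturbation of the potentials is needed.
\item For every decorated graph $\gamma$ there is an explicit element $C_\gamma$ such that the gluing formula (\ref{glue}) holds for every cut along $\gamma$, even if the state space $H_\gamma$ is infinite-dimensional. If $H_\gamma$ is finite-dimensional, then its pairing with $H_{\gamma^*}$ is perfect and $C_\gamma$ is the inverse of this pairing.
\end{enumerate}
All signs are canonical if each facet carries an even number of fields. Otherwise there is one overall choice of sign, which we follow through the gluing. We also show that in the $\mathrm{SU}(3)$ model of \cite{KR} some state spaces shrink by an exponentially large factor when the potential is made non-degenerate. As in \cite{KR}, the target spaces are flat and the operators are cohomology classes.

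We use the Wilson lines of Lazaroiu \cite{La}. The description of fields by differential forms goes back to \cite{AKSZ}, and finite-dimensional models compatible with gluing appear, for a different theory, in \cite{CMR}. The computation of residues by homotopies is taken from \cite{Mu,DM}; see also \cite{HL}. Our $C_\gamma$ is a path-ordered counterpart of the product of divided differences in the coevaluation map of \cite{CM}.

\section{Supports and finite-dimensional integrals}

\subsection{The support of a matrix factorization}
We work over $\C$. All modules are $\Z_2$-graded, and the sign rule is applied throughout. Let $X$ be a vector space and $R=\C[X]$. A matrix factorization of $W\in R$ is a free $R$-module $M$ of finite rank with an odd operator $D$ such that $D^2=W$. If $W=0$, we call $M$ a complex. The dual $M^*$ is the factorization of $-W$ for which the evaluation map annihilates the total differential. Differentiating $D^2=W$ gives
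\begin{equation}\label{dD}
\{D,\p_iD\}=\p_iW.
\end{equation}

A point $x$ belongs to $\Supp M$ if no odd matrix $h$ satisfies $\{D(x),h\}=1$. If such $h$ exists, then $u=\{D,h\}$ commutes with $D$ and is invertible near $x$, so $hu^{-1}$ contracts $M$ near $x$. Thus $\Supp M$ is closed. It commutes with substitutions of variables and, by (\ref{dD}), lies in the critical set of $W$. Also,
\[
\Supp(M\otimes N)=\Supp M\cap\Supp N,
\]
since a fiber with $W(x)\ne0$ is contracted by $D(x)/2W(x)$, while for the other fibers we can use the K\"unneth formula. An exact periodic complex of finite free modules over a regular local ring is contractible, so the support of a complex is the support of its cohomology. In particular, the cohomology is finite-dimensional exactly when the support is finite.

Let $Z\subset X$ be the zero set of $f_1,\dots,f_r$. For a complex $N$, the local cohomology $H_Z(N)$ is the cohomology of
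\[
N\otimes\bigotimes_j\bigl(R\oplus\kappa_jR[1/f_j]\bigr)
\]
with the differential $D+\sum\kappa_j$, where $\kappa_j$ are odd variables. We use its standard properties \cite{Ha}. It depends only on $Z$, it is compatible with chain maps, substitutions and tensor products, and there are natural maps $H_Z\to H_{Z'}$ for $Z\subset Z'$, with $H_X=H$. Since $N[1/f]$ is acyclic whenever $f$ vanishes on $\Supp N$, the natural map gives
\begin{equation}\label{loc}
H_{Z\cap\Supp N}(N)\cong H_Z(N).
\end{equation}

\subsection{Residues}
If $Z$ is finite, then the Grothendieck residue is a linear function on $H_Z(R)$, compatible with enlarging $Z$. At a point of $Z$ it extracts the coefficient of the simple pole in every coordinate. We write it as $\int dx^1\cdots dx^n$, where each $\int dx^i$ is odd, just as the Berezin integral $\int d\theta$ is. To fix its sign, take the complex $\C[y,\eta]$ with $\eta$ odd and with the differential $y\,\p/\p\eta$. The lift of $1$ under (\ref{loc}) is $1+\kappa\eta/y$, and we require
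\begin{equation}\label{norm}
\int dy\,d\eta\;1=1.
\end{equation}

Suppose that $N$ has finite support and $\tau\colon N\to R$ is an $R$-linear map with $\tau D=0$. By (\ref{loc}), the number $\int d^nx\,\tau(O)$ is defined for $O\in H(N)$. Choose $f_1,\dots,f_n$ with a finite zero set such that $f_j=\{D,\lambda_j\}$ on $N$. Sufficiently high powers of polynomials vanishing on $\Supp N$ admit such homotopies. Then
\begin{equation}\label{res}
\int d^nx\,\tau(O)=\pm\Res\frac{\tau(\lambda_1\cdots\lambda_nO)\,d^nx}{f_1\cdots f_n},
\end{equation}
with a sign depending only on $n$ and the parity of $\tau$. Indeed, $1+\kappa_j\lambda_j/f_j$ intertwines $D$ with $D+\kappa_j$. The product of these operators therefore lifts $O$ to local cohomology, and the residue sees only the term containing all $\kappa_j$.

\subsection{Integration over a two-term complex}
Let $E$ be a complex $d\colon E^0\to E^1$ of finite-dimensional vector spaces. We regard $E^0$ as even and $E^1$ as odd, and denote by $A(E)$ the algebra of polynomial functions on $E$. Its differential is the derivation $Q$ which sends an odd coordinate $\theta$ to the even function $\theta\circ d$. This is a Koszul complex over $\C[E^0]$ with support $\ker d$.

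If $Z\subset E^0$ meets $\ker d$ in a finite set, we define
\[
\int_E\colon H_Z(A(E))\cong H_{Z\cap\ker d}(A(E))\longrightarrow\C
\]
as the Berezin integral over all odd variables, which annihilates the image of $Q$, followed by the residue. The measure is specified by a measure on $\ker d$ and $\coker d$. The remaining coordinates come in pairs $(y,\eta)$ with $Q\eta=y$, and each pair gets $dy\,d\eta$. A different choice of these coordinates has Berezinian $1$.

We need two rules. First, if $E'\subset E$ is a subcomplex with the same cohomology, then
\begin{equation}\label{restr}
\int_Ea=\int_{E'}a|_{E'}.
\end{equation}
To see this, write $E=E'\oplus E''$ with $E''$ acyclic. The cohomology of $A(E'')$ is spanned by $1$, so every class has the form $a'\otimes1$, and (\ref{restr}) follows from (\ref{norm}).

Second, let $E'\subset E$ be cut out by independent odd linear equations $\zeta_1=\dots=\zeta_k=0$ with $Q\zeta_j=0$. Multiplication by $\delta(\zeta)=\zeta_1\cdots\zeta_k$ is a chain map $A(E')\to A(E)$, and
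\begin{equation}\label{delta}
\int_E\delta(\zeta)\,a=\int_{E'}a,
\end{equation}
if the measure of $E$ is that of $E'$ followed by $d\zeta_k\cdots d\zeta_1$.

\section{A topological LG theory on a foam with boundary}

\subsection{The foam and its operators}
Remove small neighborhoods of the seam vertices and punctures from a foam of \cite{KR}. We call the remainder $F$ and describe it directly.

The \emph{facets} $\Sigma_f$ of $F$ are compact connected oriented surfaces with corners. Each carries a space $V_f=\C^{m_f}$ and an arbitrary polynomial $W_f$ on it. The boundary of $\Sigma=\bigsqcup\Sigma_f$ is divided into \emph{sides} and \emph{cuts}. The sides are glued in groups along oriented \emph{seams}. A seam $e$ carries a factorization $(M_e,D_e)$ of
\[
W_e=\sum_s\pm W_s(x_s).
\]
Here every side $s$ of $e$ has its own copy $x_s$ of the variables of its facet, and the sign compares the orientations of $e$ and $\p\Sigma$. Reversing $e$ replaces $M_e$ by $M_e^*$. Until subsection \ref{triv} we assume that every seam is a segment and every facet has a cut.

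The cuts are segments and circles. They are the edges $\epsilon$ of the graph $\gamma=\p F$, which is the union of the local graphs of the removed points and need not be planar. A vertex $\nu$ of $\gamma$ is an end of a seam $e$. We set $M_\nu=M_e$ at the beginning of $e$ and $M_\nu=M_e^*$ at its end. Every edge has variables $x_\epsilon\in V_\epsilon$, which we substitute for those of the adjacent sides. A circle also has odd variables $\xi_\epsilon^i$. The operators on $\gamma$ form the module
\begin{equation}\label{Mg}
M_\gamma=\bigotimes_\nu M_\nu\otimes\bigotimes_{\text{circles}}\C[x_\epsilon,\xi_\epsilon],\qquad
D_\gamma=\sum_\nu D_\nu+\sum_{\text{circles}}\xi_\epsilon^i\,\p_iW_\epsilon(x_\epsilon),
\end{equation}
over $\C[X_\gamma]$, where $X_\gamma=\bigoplus V_\epsilon$. The potentials cancel in pairs, so $D_\gamma^2=0$. We set $H_\gamma=H(M_\gamma)$. If $W_\epsilon$ has isolated critical points, then the cohomology of a circle is the Jacobi algebra times $\delta(\xi_\epsilon)$, in agreement with \cite{KR}.

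The constant fields form the diagonal subspace $X_F=\bigoplus V_f\subset X_\gamma$. The support of the foam is
\[
\begin{split}
\Supp F&=X_F\cap\Supp M_\gamma\\
&=\{x\in X_F\mid dW_f(x_f)=0\text{ for all }f,\ x\in\Supp M_e\text{ for all }e\}.
\end{split}
\]
An operator $O\in H_Z(M_\gamma)$ is \emph{admissible} if $Z\cap\Supp F$ is finite. If $\Supp F$ is finite, then all of $H_\gamma$ is admissible. By (\ref{loc}) we may always replace $Z$ with $Z\cap\Supp M_\gamma$ and so assume that $Z\cap X_F$ is finite.

\subsection{The fields and the bulk action}
Fix collars of the cuts. Parameterize each circular cut by $s\in\mathbb R/\Z$, against the orientation of $\p\Sigma$. Let $\Omega^0$ consist of smooth functions on $\Sigma$ which are constant near each cut. Let $\Omega^1$ consist of closed 1-forms which vanish near the segment cuts and are constant multiples of $ds$ near the circular ones. Any closed form can be brought to this shape by adding an exact one, and a primitive of an exact form in $\Omega^1$ lies in $\Omega^0$. Hence the complex $\Omega^0\to\Omega^1$ computes $H^*(\Sigma)$.

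A \emph{model} is a finite-dimensional subcomplex $C=\bigoplus C_f$ with the same cohomology. Any two models lie in a third one: add their spaces of 1-forms, and take all functions in $\Omega^0$ whose differentials lie in the sum. The fields of a model form the complex
\[
E=\bigoplus_fC_f\otimes V_f .
\]
They are an even function $\phi$ and an odd closed 1-form $\rho$, with
\[
Q\phi=0,\qquad Q\rho=d\phi.
\]
Form degree is not counted in parity, so $\rho^i\wedge\rho^j=\rho^j\wedge\rho^i$. The action is the nilpotent element
\begin{equation}
S=\frac12\int_\Sigma\p_i\p_jW(\phi)\,\rho^i\wedge\rho^j\in A(E),
\end{equation}
where $W=W_f$ on $\Sigma_f$. By Stokes' theorem its variation is the Warner term
\begin{equation}\label{QS}
QS=\int_\Sigma d\bigl(\p_jW(\phi)\bigr)\wedge\rho^j=\int_{\p\Sigma}\rho^j\,\p_jW(\phi).
\end{equation}

\subsection{The Wilson network}
Parameterize a seam $e$ by $t\in[0,1]$ and restrict to it the fields of all its sides. Write
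\[
D(t)=D_e(\phi(t)),\qquad B\,dt=\rho^i\p_iD_e(\phi),\qquad w\,dt=\rho^i\p_iW_e(\phi),
\]
where $i$ runs over the variables of all the sides. Let $U(t)$ solve $\dot U=-BU$, $U(0)=1$. The series for $U$ terminates, because $B$ is linear in finitely many odd variables. The Wilson line $U_e=U(1)$ satisfies
\begin{equation}\label{QU}
QU_e+D(1)U_e-U_eD(0)=\Bigl(\int_0^1w\,dt\Bigr)U_e.
\end{equation}
Indeed, $QB=\dot D$, and $[D,B]=-w$ by (\ref{dD}). Hence $Y(t)=QU+D(t)U-UD(0)$ solves
\[
\dot Y=-BY+wU,\qquad Y(0)=0,
\]
and so does $(\int_0^tw)\,U(t)$.

Given $O\in M_\gamma$, substitute into it $x_\epsilon=\phi(\epsilon)$ and $\xi_\epsilon=\oint_\epsilon\rho$, the period being taken along $s$. Contract each $U_e$ with the factors $M_e$ and $M_e^*$ of $O$ at the two ends of $e$, and set
\begin{equation}
I_F(O)=e^{-S}\Contr\Bigl(\bigotimes_eU_e,\;O\Bigr)\in A(E).
\end{equation}
Reversing a seam transposes its Wilson line and does not change $I_F$. The right-hand sides of (\ref{QU}) cancel the contributions of the sides to (\ref{QS}). The segment cuts contribute nothing, and a circular cut contributes $-\xi^i\p_iW$ to $QS$. Comparing with (\ref{Mg}), we find
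\begin{equation}\label{chain}
Q\,I_F(O)=I_F(D_\gamma O).
\end{equation}

\subsection{The path integral}\label{pi}
We define the correlator of an admissible operator by
\begin{equation}\label{corr}
\langle O\rangle_F=\int_EI_F(O).
\end{equation}
This makes sense because of (\ref{chain}) and because $\ker d=X_F$.

The measure is chosen as follows. The generator $1\in H^0(\Sigma_f;\Z)$ gives a block $dx^1\cdots dx^{m_f}$, each element of a basis of $H^1(\Sigma_f;\Z)$ gives a block $d\theta^{m_f}\cdots d\theta^1$, and we multiply all the blocks. With these orders, $d^my\,d^m\eta=\prod dy^id\eta^i$. Changing the bases or the order of the blocks affects at most the sign, and has no effect if all $m_f$ are even. If some $m_f$ is odd, we regard the choice between the two measures as a part of the decoration of $F$ (compare the determinant twist in \cite{Co}).

\emph{The correlator (\ref{corr}) does not depend on the model, and it is invariant under diffeomorphisms of decorated foams.} The integrand of a larger model restricts to that of a smaller one, so the first claim follows from (\ref{restr}). The second holds because the construction uses only oriented integrals of forms, and any two systems of collars are related by an isotopy. Correlators are also multiplicative under disjoint union and compatible with enlarging an admissible $Z$.

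\subsection{Trivial vertices}\label{triv}
There are two ways to add a vertex without changing the correlators.

First, put a 2-valent vertex on a seam $e$, with the operator $1\in M_e\otimes M_e^*$. The fields of the new foam extend by constants over the removed half-disks. This turns its model into a model of $F$ with the same integrand.

Second, puncture a facet and insert $\delta(\xi)$. Since the facet has another boundary component, $\xi$ is a primitive function on its first integral cohomology. By (\ref{delta}) we may restrict to $\xi=0$, and the remaining fields extend by constants over the removed disk.

If a foam has a circular seam or a facet without cuts, we define its correlators by adding trivial vertices. Any two ways of doing so have a common refinement, so they give the same answer. The support of the foam does not change.

\subsection{An example of jumping state spaces}
Consider the model of \cite[\S3.9]{KR} with $N=3$ and one field on each facet, so that $W=-x^4/4-ax$. If $p_j$ are the elementary symmetric polynomials in three variables, then
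\[
\sum_{i=1}^3W(x_i)=p_1r_1+p_2r_2,\qquad r_1=-\tfrac14p_1^3+p_1p_2-p_3-a,\quad r_2=-\tfrac12p_2.
\]
Let $(p;r)$ denote the factorization of rank $(1|1)$ with entries $p$ and $r$. Take a 3-valent bipartite graph $\gamma$ with $2n$ vertices. Put $(p_1;r_1)\otimes(p_2;r_2)$ at the vertices of one class and its dual at the others. Let $T(\gamma)$ be the number of proper 3-colorings of the edges. We claim that
\begin{equation}\label{jump}
\dim H_\gamma=2^n\,T(\gamma)\quad(a\ne0),\qquad\quad\dim H_\gamma\ge2^{3n/2}\quad(a=0).
\end{equation}

Let $a\neq0$. The $3n$ polynomials $W'(x_\epsilon)$ act on $M_\gamma$ by null-homotopic maps, so tensoring with their Koszul complex multiplies the dimension of cohomology by $2^{3n}$. They have simple zeros, so this tensor product is quasi-isomorphic to the sum of the fibers of $M_\gamma$ over their common zeros. A fiber is acyclic unless every vertex sees the three distinct roots of $x^3=-a$. In that case its differential vanishes and its dimension is $4^{2n}$. This gives the first formula.

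Let $a=0$ and $\deg x=1$. Then $D_\gamma$ has degree $2$ if the generators of $(p_1;r_1)$ have degrees $0,1$ and those of $(p_2;r_2)$ have degree $0$. The Hilbert series of $M_\gamma$ is
\[
\frac{4^n(1+t)^n(1+t^{-1})^n}{(1-t)^{3n}}=P_H(t)+(1+t^2)P(t),
\]
where $P_H$ and $P$ are the Hilbert series of $H_\gamma$ and $M_\gamma/\ker D_\gamma$. The latter has no pole at $t=i$. Hence $|P_H(i)|=2^{3n/2}$, which gives the second formula.

Following Schrijver \cite{Sc}, average $T(\gamma)$ over the $(3n)!$ ways of joining the half-edges of the two classes. The average is
\[
6^{2n}\,\frac{(n!)^3}{(3n)!}\le(3n+1)^2\,(4/3)^n.
\]
So for every $n$ there is a graph for which the ratio of the two dimensions in (\ref{jump}) is at least $(3n+1)^{-2}(3\sqrt2/4)^n$, and this grows exponentially. Even when the factorizations do deform, the state spaces of a degenerate theory need not be limits of non-degenerate ones. Also, the contraction of Clebsch-Gordan tensors on $\gamma$ is at most $T(\gamma)$ in absolute value. Its equality with $\dim H_\gamma$, stated in \cite[\S3.9]{KR}, thus fails for general graphs, even if one allows for the factor $2^n$.

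\section{Formulas for the correlators}

\subsection{Correlators for arbitrary potentials}
We state the formula first and derive it afterwards. Let $g_f$ be the genus of $\Sigma_f$. To each component $c$ of $\p\Sigma_f$ assign $m_f$ odd variables $\rho_c$, and put $\sigma_f=\sum_{c\subset\Sigma_f}\rho_c$. If $c$ is a circular cut, substitute $\xi_c=-\rho_c$ into $O$. Otherwise choose a side $s$ in $c$ and place on its seam $e$ the operator
\begin{equation}\label{expo}
\exp\Bigl(\mp\rho_c^i\,\frac{\p D_e}{\p x_s^i}\Bigr),
\end{equation}
with the upper sign if the orientations of $e$ and $c$ agree. Several operators on one seam are multiplied in any fixed order. Restrict to $X_F$ after differentiating, and let $G(O)$ be the contraction of $O$ with all these operators. It is a polynomial in $x\in X_F$ and in the $\rho_c$.

\emph{For every admissible operator,}
\begin{equation}\label{main}
\langle O\rangle_F=\pm\int dx\,\prod_f(\det\p_i\p_jW_f)^{g_f}\int\prod_cd\rho_c\,\prod_f\delta(\sigma_f)\;G(O).
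\end{equation}
The sign depends only on the measures, and it equals $\prod_f(-1)^{g_fm_f/2}$ if all $m_f$ are even. If $\Supp F$ is finite, then the outer integral is computed by (\ref{res}), applied to the restriction of $M_\gamma$ to $X_F$.

To derive (\ref{main}), we choose the smallest possible model. Put a bump 1-form of integral $1$ on each chosen side, so that the bumps on a common seam have disjoint supports in the chosen order. Let $C_f^0$ consist of constants. Let $C_f^1$ be spanned by a symplectic basis of $2g_f$ closed forms supported in the interior, together with forms $\alpha_c$, one for each boundary component except a fixed one $c_0$. The form $\alpha_c$ has period $1$ on $c$, period $-1$ on $c_0$ and no other boundary periods. On the boundary it is a multiple of the bumps or of $ds$.

After adding interior forms, we may assume that the $\alpha_c$ are orthogonal to the symplectic basis with respect to $\int\alpha\wedge\beta$. They can also be made orthogonal to each other. If $h$ is constant near each boundary component, then $\int dh\wedge\alpha_{c'}=h(c')-h(c_0)$. So it suffices to add to $\alpha_c$ the form $dh_c$, where $h_c(c_0)=0$ and $h_c(c')=-\frac12\int\alpha_c\wedge\alpha_{c'}$.

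In this model $\phi$ is constant, and the periods $\rho_c$ are subject only to $\sigma_f=0$. The Wilson lines are the products of the operators (\ref{expo}). The action is a sum of terms $\p_i\p_jW_f\,a^ib^j$, one for each handle, where $a$ and $b$ are the odd coefficients of its two basic forms. Integration over $a$ and $b$ gives $\det\p_i\p_jW_f$ up to a sign, which is $(-1)^{m_f/2}$ for even $m_f$. What remains is (\ref{main}). In particular, its right-hand side does not depend on the choice of the sides or on the order of the operators.

\subsection{Isolated critical points}
Suppose that all $W_f$ have isolated critical points. \emph{Then}
\begin{equation}\label{KRf}
\langle O\rangle_F=\pm\Res\frac{G_{\rm top}(O)\,\prod_f(\det\p_i\p_jW_f)^{g_f}\,dx}{\prod_{f,i}\p_iW_f},
\end{equation}
\emph{where $G_{\rm top}$ is the coefficient of the product of all $\rho_c^i$.} Up to a sign, the top coefficient of (\ref{expo}) is the Kapustin-Li operator
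\[
\p D^\wedge=\frac1{m!}\sum_{\pi}\operatorname{sgn}(\pi)\,\p_{\pi(1)}D\cdots\p_{\pi(m)}D,
\]
and the top coefficient of a bulk operator $O_P(x)\delta(\xi)$ is $O_P(x)$. Hence (\ref{KRf}) is the correlator formula of \cite[\S4.3]{KR}.

For the proof, keep all $\rho_c$ independent. Equation (\ref{QU}) with constant $\phi$ shows that
\[
G(D_\gamma O)=-\sum_f\sigma_f^i\,\p_iW_f\;G(O).
\]
So $G$ is a chain map into the complex $L=\C[X_F][\rho]$ with the differential $-\sum\sigma_f^i\p_iW_f$. This complex has finite support, and we may lift $G(O)$ to local cohomology inside $L$. Use the $\sigma_f$ and the $\rho_c$ with $c\neq c_0$ as odd coordinates. Then $-\p/\p\sigma_f^i$ is a homotopy for $\p_iW_f$. When we apply (\ref{res}), these derivatives replace the evaluation at $\sigma=0$ in (\ref{main}) by integration over $\sigma$. This is (\ref{KRf}).

\subsection{An annulus with a critical line}\label{ann}
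For non-isolated critical points the lower terms of (\ref{expo}) matter. Take an annulus whose boundaries carry factorizations $M^*$ and $N$, where $M$ and $N$ factorize $W$ and $M$ has finite support. With homotopies $\lambda_j$ for $f_j$ on $M$, formula (\ref{main}) becomes
\[
\pm\Res\frac{dx}{f_1\cdots f_m}\int d\rho\;\STr_M\bigl(e^{\rho^i\p_iD}\lambda_1\cdots\lambda_m\bigr)\,\STr_N\bigl(e^{-\rho^i\p_iD}\bigr).
\]
By (\ref{torus}) below, it equals $\pm\sdim\Ext(M,N)$. This is a Riemann-Roch formula of the kind found in \cite{PV,Ki,CKS}.

For example, let $W=xy$ on $\C^3$, $N=(x;y)$ and $M=N\otimes(z;0)$. Then $\Ext(M,N)$ is 1-dimensional, although $\p D^\wedge=0$ on $N$. Take $(f_1,f_2,f_3)=(x,y,z)$, with the homotopies $\p_yD$, $\p_xD$ and the evident one on $(z;0)$. The second super-trace is $\pm\rho^x\rho^y$, the coefficient of $\rho^z$ in the first is $\pm1$, and the residue is indeed $\pm1$.

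\section{Gluing formulas}

\subsection{The gluing kernel}
The dual graph $\gamma^*$ is obtained from $\gamma$ by reversing its edges and dualizing its factorizations. Denote the variables of $\gamma$ by $y,\xi$ and those of $\gamma^*$ by $x,\xi^*$. Introduce an odd variable $\theta^i$ for each coordinate on $X_\gamma$, with $Q\theta=y-x$, and set
\begin{equation}\label{K}
K=\delta(\xi+\xi^*)\,\Pexp\Bigl(-\int_0^1\theta^i\,\p_iD_\gamma\bigl(x+t(y-x)\bigr)\,dt\Bigr).
\end{equation}
The path-ordered exponential is a matrix acting on $\bigotimes M_\nu$ and a function of $\xi$. We regard $K$ as an element of $\C[\theta]\otimes M_\gamma\otimes M_{\gamma^*}$, where the tensor products are over $\C$.

This element is a cycle. That follows from (\ref{QU}), applied to the complex $M_\gamma$, whose potential is zero. On the circles, the delta function allows us to replace $-\xi^i\p_iW(x)$ by $\xi^{*i}\p_iW(x)$.

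The Koszul complex of $\theta$ is supported on the diagonal $\Delta=\{x=y\}$, so by (\ref{loc}) the cycle $K$ defines a class with support on $\Delta$. We set
\begin{equation}
C_\gamma=\int d\theta\,K\in H_\Delta(M_\gamma\otimes M_{\gamma^*}).
\end{equation}
If we forget the support, then $C_\gamma$ becomes an element of $H_\gamma\otimes H_{\gamma^*}$, represented by the top coefficient of (\ref{K}) in $\theta$. No finiteness assumption is involved.

\subsection{Gluing along a graph}
Suppose that $\p F=\gamma\sqcup\gamma^*\sqcup\gamma_0$, and let $F'$ be obtained by gluing $\gamma$ to $\gamma^*$. The foam $F$ may be connected or not. \emph{If $O\in H_Z(M_{\gamma_0})$ is admissible for $F'$, then $C_\gamma\otimes O$ is admissible for $F$, and}
\begin{equation}\label{glue}
\langle O\rangle_{F'}=\langle C_\gamma\otimes O\rangle_F.
\end{equation}
If $\Supp F$ is finite, then the support of $C_\gamma$ may be forgotten in this formula. If some $m_f$ is odd, then $F'$ carries the induced measure described below.

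By adding trivial vertices away from $\gamma$ and $\gamma^*$, we may assume that all seams of $F'$ are segments and all its facets have cuts. We may also assume that $Z\cap X_{F'}$ is finite. A constant field on $F$ lies over $\Delta$ exactly when it comes from $F'$. Hence $(\Delta\times Z)\cap X_F$ is finite, which proves admissibility.

Choose a model $C$ of $F$, with fields $E$. Adjoin the variables $\theta$ to $E$, with $Q\theta=y-x$, where $y$ and $x$ are the values of $\phi$ on $\gamma$ and $\gamma^*$. Call the resulting complex $\tilde E$, and give it the measure of $E$ followed by $d\theta$. Extend $I_F$ linearly over $\C[\theta]$. We compute
\begin{equation}\label{two}
\int_{\tilde E}I_F(K\otimes O)
\end{equation}
in two ways. Only $K$ depends on $\theta$, so integrating over $\theta$ first gives the right-hand side of (\ref{glue}).

For the second computation, build $F'$ by inserting the cylinder $\gamma\times[0,1]$, with $t=0$ at $\gamma^*$. The new surface $\Sigma'$ is $\Sigma$ with a band for every segment of $\gamma$ and a tube for every circle. It has no closed components, so $H^2(\Sigma')=0$. The sequence of the pair $(\Sigma',\Sigma)$ reads
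\begin{multline}\label{MV}
0\to H^0(\Sigma')\to H^0(\Sigma)\to\bigoplus_{\text{all }\epsilon}\Z\\
\to H^1(\Sigma')\to H^1(\Sigma)\xrightarrow{\ \xi+\xi^*\ }\bigoplus_{\text{circles}}\Z\to0.
\end{multline}
Thus the equations $\xi+\xi^*=0$ are independent. Let $E'\subset\tilde E$ be their zero set. By (\ref{delta}), the delta function in $K$ turns (\ref{two}) into an integral over $E'$.

Extend the fields of $E'$ over the cylinder by
\begin{equation}\label{interp}
\phi=x+\tau(t)(y-x),\qquad\rho=\theta\,d\tau+\xi\,ds.
\end{equation}
Here $\tau$ is a smooth monotone function equal to $0$ near $t=0$ and to $1$ near $t=1$, and the last term is present only on the tubes. These fields match those of $F$ at both ends, and $Q\rho=d\phi$. The forms so obtained make up a subcomplex $C'$ for $\Sigma'$. It contains the span of the forms $d\tau$ on the bands and tubes, and the quotient is the part of $C$ on which $\xi+\xi^*=0$. Comparing the resulting long exact sequence with (\ref{MV}), we see by the five lemma that $C'$ is a model of $F'$. Its fields are $E'$.

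Now compare the integrands. The action of (\ref{interp}) vanishes on a band. On a tube it equals
\[
\int_0^1\theta^i\xi^j\,\p_i\p_jW\bigl(x+\tau(y-x)\bigr)\,d\tau,
\]
so its contribution to $e^{-S}$ is the factor of (\ref{K}) coming from the term $\xi^j\p_jW$ of $D_\gamma$. The Wilson line along $\nu\times[0,1]$ is the factor of (\ref{K}) coming from $D_\nu$. The action is additive, and Wilson lines multiply when paths are joined. Therefore
\[
I_F(K\otimes O)=\delta(\xi+\xi^*)\,I_{F'}(O)
\]
for every element $O\in M_{\gamma_0}$. Both sides are linear over $\C[X_{\gamma_0}]$, so the identity passes to local cohomology, and (\ref{two}) equals the left-hand side of (\ref{glue}).

The measure on $E'$ is the one induced from $\tilde E$ by (\ref{delta}). The sequence (\ref{MV}) is exact over $\Z$ and its terms are free. So this measure is obtained from the blocks of $\tilde E$ by unimodular changes of bases and by cancelling pairs of blocks. It is therefore one of the measures of subsection \ref{pi}, and it is the canonical one when all $m_f$ are even. This proves (\ref{glue}).

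\subsection{The pairing of state spaces}
The facets of the foam $\gamma\times[0,1]$ are disks and annuli. By (\ref{main}), its correlator is
\begin{equation}\label{pair}
(b,a)=\int dx\,\langle b,a\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ contracts each $M_\nu^*$ with $M_\nu$ and equals $\int d\xi\,b(-\xi)a(\xi)$ on each circle. This bracket is a perfect pairing of the free modules $M_{\gamma^*}$ and $M_\gamma$ over $R=\C[X_\gamma]$.

For a finite set $Y$, the space $H_Y(M_\gamma)$ is the cohomology of $M_\gamma\otimes_R H_Y(R)$. At each point of $Y$, the module $H_Y(R)$ has a basis of Laurent monomials with all exponents negative. So the residue identifies its linear dual with the completion $\hat R_Y$. Since $\hat R_Y$ is flat over $R$, the pairing (\ref{pair}) gives
\[
H_Y(M_\gamma)^*\cong H_{\gamma^*}\otimes_R\hat R_Y
\]
for any graph and any potentials.

\emph{If $H_\gamma$ is finite-dimensional, then (\ref{pair}) is a perfect pairing of $H_{\gamma^*}$ with $H_\gamma$, and $C_\gamma$ is its inverse.} For the first claim take $Y=\Supp M_\gamma$. For the second, apply (\ref{glue}) to two cylinders glued into one. It says that contracting two copies of the pairing with $C_\gamma$ returns the pairing, and a perfect pairing has only one such element. In the odd case we give the cylinder that one of its two measures which is reproduced by this gluing.

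Thus (\ref{glue}) becomes the sum over dual bases stated in \cite[\S5.2]{KR}. Gluing the two ends of one cylinder gives
\begin{equation}\label{torus}
\langle1\rangle_{\gamma\times S^1}=\sdim H_\gamma,
\end{equation}
up to the sign of the measure in the odd case. The support of $\gamma\times S^1$ is $\Supp M_\gamma$. So for these foams our finiteness condition holds exactly when the right-hand side of (\ref{torus}) is defined.

\subsection{Gluing along a part of a graph}
We finish with the two formulas of \cite[\S5.3]{KR}, in their setting of isolated critical points. We take all $m_f$ even; otherwise the formulas hold up to the signs of the measures.

Let $F$ have a boundary $\gamma^*$, the operators on the rest of its boundary being fixed. Its state $A_F\in H_\gamma$ is defined by $\langle b\rangle_F=(b,A_F)$. By (\ref{glue}), attaching $F$ to another foam amounts to inserting $A_F$ there.

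Let $\gamma=\alpha^*\#\beta$ consist of two partial graphs without circles, joined along their legs. Let $R$ be the ring of the leg variables and $u_\alpha$ the internal variables of $\alpha$. A cycle $A\in M_{\alpha^*}\otimes_RM_\beta$ acts as the $R$-linear map
\[
M_\alpha\to M_\beta,\qquad v\mapsto\int du_\alpha\,\langle A,v\rangle.
\]
The integral is defined as in (\ref{res}), using the homotopies (\ref{dD}) at one end of each internal edge.

If $F_1$ and $F_2$ have states on $\alpha^*\#\beta$ and $\beta^*\#\alpha'$, then the foam $F$ obtained by gluing them along $\beta$ has the state
\begin{equation}\label{comp}
A_F=A_{F_2}\circ A_{F_1}.
\end{equation}
If instead they have states on $\alpha_1^*\#\beta_1$ and $\alpha_2^*\#\beta_2$, with matching legs, and are glued along a segment in each leg, then the resulting amplitude is
\begin{equation}\label{tens}
A_{F_1}\otimes_RA_{F_2}\colon H_{\alpha_1\#\alpha_2}\longrightarrow H_{\beta_1\#\beta_2}.
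\end{equation}

Each of these partial gluings is a complete gluing of $F_1\sqcup F_2$ to an auxiliary foam. That foam consists of the cylinders over the three (respectively four) partial graphs, whose strips over each leg are joined into a hexagon (respectively an octagon). All its facets are disks. By (\ref{main}), its correlator is the integral of the plain contraction of its operators over all variables.

In the first case these operators are $A_{F_1}$, $A_{F_2}$ and a test operator $b$. Let the homotopies for all variables except $u_\beta$ act on $b$, and integrate over $u_\beta$ first. The result is the pairing of $b$ with $\int du_\beta\langle A_{F_2},A_{F_1}\rangle$, and this cycle acts as the composition (\ref{comp}).

In the second case there are two test operators, $v$ on $\alpha_1\#\alpha_2$ and $b$ on $(\beta_1\#\beta_2)^*$. Let the homotopies for $u_{\alpha_1}$ and $u_{\alpha_2}$ act on $v$, and the others on $b$. Integrating over $u_{\alpha_1}$ and $u_{\alpha_2}$ first gives $(b,(A_{F_1}\otimes_RA_{F_2})v)$, which is (\ref{tens}).

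\end{document}
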